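\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbV}{\mathbb{V}}
\newcommand{\bbW}{\mathbb{W}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hn}[1]{\|#1\|_{\mathcal{H}}}
\newcommand{\gauge}[2]{\langle #1\rangle_{#2}}
\DeclareMathOperator{\var}{var}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

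\title{Sharp Iterated Moment Bounds for Young Towers with Arbitrary Tails and Homogenisation at the Critical Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $T$ be a nonuniformly hyperbolic map modelled by a Young tower whose return time $\phi$ is merely integrable. We bound the moments of Birkhoff sums and of iterated sums of every order, in variation norms, by an explicit functional of the distribution of $\phi$. For every distribution the bound is attained, up to a constant. Optimal iterated moment bounds for such maps were previously known for mixing systems with tails $O(n^{-\beta})$, $\beta>2$. The proof has two steps: (i) a martingale approximation with pointwise bounds for the truncated induced observable, and (ii) the Burkholder--Davis--Gundy inequality for rough paths.

As a consequence we obtain deterministic homogenisation beyond the range $\beta>2$. It holds with the standard scaling whenever $\phi\in L^2$. For $\beta=2$ it holds with the scaling $(n\log n)^{1/2}$, under a convergence condition on long excursions. We verify this condition for the Bunimovich stadium, where the slow variable converges to the solution of an explicit Stratonovich equation.
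\end{abstract}

\section{Introduction}

Suppose that $T\colon M\to M$ preserves an ergodic probability measure $\mu$ and drives a slow variable in $\R^d$ through the recursion
\begin{equation}\label{eq:fs}
x^{(n)}_{k+1}=x^{(n)}_k+n^{-1}a(x^{(n)}_k,y_k)+\kappa_n^{-1}b(x^{(n)}_k,y_k),\qquad y_{k+1}=Ty_k .
\end{equation}
Here $x_0^{(n)}=\xi$, the point $y_0$ has law $\mu$, each $b(x,\cdot)$ has mean zero, and usually $\kappa_n=n^{1/2}$. The problem of \emph{deterministic homogenisation} is to show that $X_n(t)=x^{(n)}_{[nt]}$ converges in law to a diffusion. The rough path approach \cite{KM16,KM17,CFKMZ22} needs two inputs from the fast dynamics: an iterated weak invariance principle (WIP), and moment bounds for
\[
S_v(n)=\sum_{0\le i<n}v\circ T^i,\qquad \bbS_{v,w}(n)=\sum_{0\le i<j<n}v\circ T^i\,w\circ T^j .
\]

Let $T$ be modelled by a Young tower \cite{You98,You99} with return time $\phi$. For the iterated WIP with standard scaling, see \cite{KM16,MV16}. Optimal iterated moment bounds for nonuniformly \emph{expanding} maps with $\phi\in L^\beta$, $\beta\ge2$, are due to Korepanov, Kosloff and Melbourne \cite{KKM22}. For nonuniformly \emph{hyperbolic} maps with tails $O(n^{-\beta})$, the range $\beta>5$ was treated in \cite{DMN20}. Fleming-V\'azquez \cite{FV22} then proved that
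\begin{equation}\label{eq:FV}
|S_v(n)|_{2(\beta-1)}=O(n^{1/2}),\qquad |\bbS_{v,w}(n)|_{\beta-1}=O(n)
\end{equation}
if $T$ is mixing and $\beta>2$. His tool, a functional correlation bound, has since been applied to families of maps and to rates of convergence \cite{FV23,FV25,FVW26}.

For $\beta\le2$, the results that we know of concern Birkhoff sums rather than iterated sums. Gou\"ezel and Melbourne \cite{GM14} found the optimal moments of $S_v(n)$ on one-sided towers for all $\beta>1$. Alves, Matias and Melbourne \cite{AMM26} recently obtained those of order greater than $\max\{2,2(\beta-1)\}$ on two-sided towers. For $\beta<2$ the limiting noise is a stable process, and fast-slow systems can be handled without iterated sums \cite{CFKM20,CKM24}. At $\beta=2$ the noise is Brownian, with scaling $(n\log n)^{1/2}$ \cite{Gou04,BG06,LMM25}, so iterated sums are needed.

In this article we prove iterated moment bounds with no assumption on the tails of $\phi$ and no mixing assumption. They apply to iterated sums of all orders, control variation norms, and are sharp for each distribution of $\phi$. The bounds \eqref{eq:FV} are a special case. We then prove homogenisation for $\phi\in L^2$ and in the critical case $\beta=2$. It matters here that we estimate variation norms directly. The criterion of \cite{CFKMZ22} requires bounded moments of order greater than two for the normalised Birkhoff sums, and by our lower bound this fails in general in both cases.

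We do not use functional correlation bounds, and we make no claim about systems which satisfy them but have no tower. Instead we induce, and observe that a complete excursion inside $[0,n)$ has length at most $n$. The induced observable may therefore be truncated at height $n$, after which it has all moments. Several ingredients are borrowed. Gordin's martingale approximation \cite{Gor69} was carried out for two-sided induced maps in \cite{MV16}, and was combined with truncation in \cite{LMM25}. The effect of coboundaries and of inducing on iterated sums was computed in \cite{KM16}. Variation norms were estimated by inducing in \cite{CFKM20} at the first level, and by Orenshtein \cite{Ore21} for independent excursions with finite variance. The martingale inequality is that of Chevyrev and Friz \cite{CF19}.

\subsection{Illustrative examples}\label{sec:examples}

Below, $v$ and $w$ are H\"older with mean zero, and $\bar a(x)=\int a(x,\cdot)\,d\mu$.

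\begin{itemize}[leftmargin=*]
\item \textbf{Intermittent baker's maps} \cite[Example~4.1]{MV16}. For $\alpha\in(0,1)$ put $g(x)=x(1+2^\alpha x^\alpha)$, and define $T$ on $[0,1]^2$ by
\[
T(x_1,x_2)=\begin{cases}(g(x_1),g^{-1}(x_2)),&x_1\le 1/2,\\ (2x_1-1,(x_2+1)/2),&x_1>1/2.\end{cases}
\]
The first return to $\{x_1>1/2\}$ gives a Young tower with tails $\sim cn^{-1/\alpha}$. The results of \cite{FV22} cover $\alpha<1/2$, whereas our moment bounds cover every $\alpha\in(0,1)$. For $\alpha=1/2$ we obtain $|\bbS_{v,w}(n)|_1=O(n\log n)$. Moreover, with $\kappa_n=(n\log n)^{1/2}$, the slow variable converges to the solution of
\begin{equation}\label{eq:strat}
dX=\bar a(X)\,dt+\sigma\, I\big(b(X,\cdot)\big)\circ dB,\qquad X(0)=\xi,
\end{equation}
where $B$ is a one-dimensional Brownian motion, $\sigma>0$ and $I(v)=v(0,0)$.

\item \textbf{The Bunimovich stadium.} The billiard map has a tower with tails $\sim cn^{-2}$ \cite{BG06,LMM25}. Again $|\bbS_{v,w}(n)|_1=O(n\log n)$ and the slow variable converges to the solution of \eqref{eq:strat}. Now $I(v)$ is the average of $v$ over the orbits that bounce perpendicularly between the straight sides.

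\item \textbf{Tails that are not pure powers.} The estimate $O(n^{-3}(\log n)^3)$ of \cite{CZ05} for Bunimovich flowers gives $|\bbS_{v,w}(n)|_2=O(n(\log n)^{3/2})$. Tails $O(n^{-2}(\log n)^{-1-\epsilon})$ give homogenisation with the standard scaling.
\end{itemize}

\noindent\textbf{Notation}\quad Vectors and tensors carry the Euclidean norm. We write $s\wedge t=\min\{s,t\}$, and $|f|_q=(\int|f|^q\,d\mu)^{1/q}$ for every $q>0$. Constants $C,c>0$ may change from line to line, but never depend on $n$ or on a truncation level. The symbols $O_P$ and $o_P$ refer to boundedness and convergence in probability. Processes are indexed by $[0,1]$, and their convergence in law is in the uniform topology.

\medskip
Section~\ref{sec:main} contains the statements. In Section~\ref{sec:yt} we review Young towers and construct the martingale approximation. Section~\ref{sec:var} collects estimates for the variation of an arbitrary finite sequence. The upper and lower moment bounds are proved in Section~\ref{sec:mom}, and homogenisation in Section~\ref{sec:hom}.

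\section{Main results}\label{sec:main}

Throughout, $T$ is modelled by a two-sided Young tower with base $(Y,\mu_Y)$, return map $F=T^\phi$ and mean return time $\bar\phi<\infty$. The space of dynamically H\"older observables is denoted by $\cH$. These terms are defined in Section~\ref{sec:pre}.

Given $\bv=(v_1,\dots,v_k)\in\cH^k$, set
\[
\bbS_\bv(l,m)=\sum_{l\le i_1<\dots<i_k<m}v_1\circ T^{i_1}\cdots v_k\circ T^{i_k},\qquad \bbS_\bv(n)=\bbS_\bv(0,n).
\]
The cases $k=1,2$ are $S_v$ and $\bbS_{v,w}$. For $q>0$ let
\[
\var_{q,n}\bbS_\bv=\max_{0=n_0<\dots<n_l=n}\Big(\sum_{i<l}|\bbS_\bv(n_i,n_{i+1})|^q\Big)^{1/q}\ \ge\ \max_{m\le n}|\bbS_\bv(m)| .
\]

\begin{defn}
Let $A_n$ be the least $A\ge1$ such that $n\int(\phi\wedge A)^2\,d\mu_Y\le A^2$. For $r\ge1$ define
\[
B_r(n)=A_n+\Big(n\int_{\{\phi>A_n\}}\phi\,(\phi\wedge n)^{r-1}\,d\mu_Y\Big)^{1/r}.
\]
\end{defn}

Our first two results show that $B_r(n)$ governs iterated moments of all orders.

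\begin{theorem}\label{thm:upper}
Let $r\ge1$, $p>2$ and $k\ge1$. There is a constant $C$ such that
\[
\big|\var_{p/k,n}\bbS_\bv\big|_{r/k}\le C\,B_r(n)^k\,\hn{v_1}\cdots\hn{v_k}
\]
for all $n\ge1$ and all mean zero $v_1,\dots,v_k\in\cH$.
\end{theorem}

\begin{theorem}\label{thm:lower}
Fix $k\ge1$ and any distribution on $\{1,2,\dots\}$ with finite mean. There are a Young tower whose return time has this distribution, and mean zero $v_1,\dots,v_k\in\cH$ of norm one, with the following property. For each $r\ge1$ there is $c>0$ such that $|\bbS_\bv(n)|_{r/k}\ge c\,B_r(n)^k$ for all large $n$.
\end{theorem}

The rate is easy to evaluate.

\begin{prop}\label{prop:rates}
\begin{enumerate}[label=(\alph*)]
\item If $\phi\in L^\beta$ with $\beta\ge2$, then $B_{2(\beta-1)}(n)=O(n^{1/2})$.
\item If $\mu_Y(\phi>n)=O(n^{-\beta})$ with $\beta>1$, then for $n\ge2$,
\[
B_r(n)\le C\begin{cases}
n^{1/2},&\beta>2,\ r\le2(\beta-1),\\
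(n\log n)^{1/2},&\beta=2,\ r\le2,\\
n^{1/\beta},&\beta<2,\ r<\beta,\\
(n\log n)^{1/\beta},&\beta<2,\ r=\beta,\\
n^{1-(\beta-1)/r}&\text{in all other cases.}
\end{cases}
\]
\end{enumerate}
\end{prop}

\begin{remark}
The first line of (b), with $k=1,2$, gives \eqref{eq:FV}. In that range, and for mixing $T$, variation bounds and bounds for $k\ge3$ can also be deduced from \eqref{eq:FV} by standard rough path arguments. For $k=1$ the rates in (b) are those found in \cite{GM14} for one-sided towers. The main new cases of Theorem~\ref{thm:upper} are iterated sums for $1<\beta\le2$, variation bounds for $\phi\in L^2$, and general tails.
\end{remark}

We prove homogenisation in two regimes. Each comes with a scaling $\kappa_n$, a closed subspace $\cH_0\subset\cH$ of mean zero observables, and bilinear forms $\cE,\Sigma$ on $\cH_0$. We write $\bbS_{v,w}(\phi)$ for the function $y\mapsto\bbS_{v,w}(\phi(y))(y)$, and similarly for other return times.

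\begin{defn}\label{def:regimes}
In the \emph{standard regime}, $\phi\in L^2$, $\kappa_n=n^{1/2}$, and $\cH_0$ consists of all mean zero observables. With $\Phi_N=\sum_{j<N}\phi\circ F^j$, we set
\[
\cE(v,w)=\lim_{N\to\infty}\frac1{N\bar\phi}\int_Y\bbS_{v,w}(\Phi_N)\,d\mu_Y,\qquad \Sigma(v,w)=\cE(v,w)+\cE(w,v)+\int vw\,d\mu .
\]
(We will show that the limit exists.) In the \emph{critical regime} we assume that $\kappa_n^2/n\to\infty$, that
\begin{equation}\label{eq:lind}
\sup_n\frac n{\kappa_n^2}\int(\phi\wedge\kappa_n)^2\,d\mu_Y<\infty,\qquad \frac n{\kappa_n}\int_{\{\phi>\epsilon\kappa_n\}}\phi\,d\mu_Y\to0\quad\text{for all }\epsilon>0,
\end{equation}
and that the limit
\begin{equation}\label{eq:E}
\cE(v,w)=\lim_{n\to\infty}\frac n{\bar\phi\,\kappa_n^2}\int_{\{\phi\le\kappa_n\}}\bbS_{v,w}(\phi)\,d\mu_Y
\end{equation}
exists for all $v,w\in\cH_0$. We then set $\Sigma(v,w)=\cE(v,w)+\cE(w,v)$.
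\end{defn}

Condition \eqref{eq:lind} holds with $\kappa_n=(n\log n)^{1/2}$ whenever $\mu_Y(\phi>n)=O(n^{-2})$. It also holds in the standard regime. It implies that the expressions in \eqref{eq:E} are bounded by $C|v|_\infty|w|_\infty$, so \eqref{eq:E} need only be checked on a dense subspace of $\cH_0$.

\begin{theorem}\label{thm:hom}
In either regime the following statements hold.
\begin{enumerate}[label=(\alph*)]
\item Let $v\in\cH_0^e$, and put $W_n^i(t)=\kappa_n^{-1}S_{v^i}([nt])$ and $\bbW_n^{ij}(t)=\kappa_n^{-2}\bbS_{v^i,v^j}([nt])$. Then $(W_n,\bbW_n)$ converges in law to $(W,\bbW)$, where $W$ is a Brownian motion with covariance $\Sigma(v^i,v^j)$ and $\bbW^{ij}(t)=\int_0^tW^i\,dW^j+t\,\cE(v^i,v^j)$.
\item Suppose that $x\mapsto a(x,\cdot)\in\cH^d$ and $x\mapsto b(x,\cdot)\in\cH_0^d$ are $C^{2d+4}$, and are bounded together with their derivatives. Then $X_n$ converges in law to the It\^o diffusion started at $\xi$ with diffusion matrix $\Sigma(b^i(x,\cdot),b^j(x,\cdot))$ and drift
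\[
\tilde a^i(x)=\bar a^i(x)+\sum_{l=1}^d\cE\big(b^l(x,\cdot),\partial_lb^i(x,\cdot)\big).
\]
\end{enumerate}
\end{theorem}

We have not optimised the smoothness in $x$, and we assume more of it than \cite{CFKMZ22}.

\begin{cor}\label{cor:examples}
Let $T$ be the intermittent baker's map with $\alpha=1/2$ or the stadium billiard map, so that $\mu_Y(\phi>n)\sim cn^{-2}$. Let $\kappa_n=(n\log n)^{1/2}$, and let $\cH_0$ be the closure of the mean zero H\"older observables. Then $T$ is in the critical regime, and the limit in Theorem~\ref{thm:hom}(b) is the solution of \eqref{eq:strat} with $\sigma^2=c/\bar\phi$.
\end{cor}

\section{Young towers}\label{sec:yt}

\subsection{Prerequisites}\label{sec:pre}

We work in the framework of \cite{BMT21,FV22}, where contraction is required only at returns to the base.

\smallskip
\textbf{Gibbs--Markov maps.} Let $\bar F$ be an ergodic measure-preserving map of a probability space $(\bar Y,\bar\mu_Y)$ with an at most countable partition, each element of which is mapped bijectively onto $\bar Y$. The separation time $s(y,y')$ is the first $n\ge0$ at which $\bar F^ny$ and $\bar F^ny'$ belong to different elements. We assume that it is finite for $y\ne y'$. We also assume that on each element the logarithm of the Jacobian of $\bar F$ changes by at most $K\theta^{s(y,y')}$ between $y$ and $y'$, where $K>0$ and $\theta\in(0,1)$.

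Let $F$ be an ergodic measure-preserving map of a bounded metric space $(Y,d)$ with Borel probability measure $\mu_Y$. Let $\bar\pi\colon Y\to\bar Y$ be a measure-preserving semiconjugacy to $\bar F$, and lift the partition and $s$ to $Y$. We call $F$ a \emph{two-sided Gibbs--Markov map} if
\begin{equation}\label{eq:contr}
d(F^ny,F^ny')\le K(\theta^n+\theta^{s(y,y')-n})\qquad(y,y'\in Y,\ n\ge0).
\end{equation}

\textbf{Towers.} Let $\phi\colon Y\to\{1,2,\dots\}$ be integrable and constant on partition elements. The tower $\Delta=\{(y,\ell):0\le\ell<\phi(y)\}$ carries the measure $\mu_\Delta=(\mu_Y\times\text{counting})/\bar\phi$. The tower map sends $(y,\ell)$ to $(y,\ell+1)$, where $(y,\phi(y))$ is identified with $(Fy,0)$. We say that $T$ is \emph{modelled by} this tower if $Y\subset M$, $F=T^\phi$, and $(y,\ell)\mapsto T^\ell y$ sends $\mu_\Delta$ to $\mu$.

\smallskip
\textbf{Observables.} A measurable function $v$ on $M$ belongs to $\cH$ if
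\[
\hn v=\sup|v|+\sup_{y\ne y',\ s(y,y')\ge1}\ \max_{0\le\ell<\phi(y)}\frac{|v(T^\ell y)-v(T^\ell y')|}{d(y,y')+\theta^{s(y,y')}}<\infty .
\]
This norm is at most the one in \cite{FV22}. In the examples of Section~\ref{sec:examples}, H\"older observables belong to $\cH$ for suitable $d$ and $\theta$; see \cite[Proposition~7.3]{BMT21}.

\subsection{The excursion process}\label{sec:exc}

Fix a mean zero $v\colon M\to\R^e$ with $\hn v\le1$. Let $\omega_j$ be the partition element containing $F^jy$, and let $\mathbf e_j$ be the word $(v(T^\ell F^jy))_{0\le\ell<\phi(F^jy)}$. Under $\mu_Y$ the sequence $(\omega_j,\mathbf e_j)_{j\ge0}$ is stationary and ergodic. Extend it to a stationary sequence indexed by $\Z$, on a space $(\Omega,\PP)$. Let $\phi_j$ be the length of $\mathbf e_j$, which is a function of $\omega_j$, and put
\[
V_j=\sum_\ell\mathbf e_j(\ell),\qquad \bbV_j=\sum_{\ell<\ell'}\mathbf e_j(\ell)\otimes\mathbf e_j(\ell').
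\]
Then $|V_j|\le\phi_j$, $|\bbV_j|\le\phi_j^2$ and $\E V_j=\bar\phi\int v\,d\mu=0$.

Let $\cF_j=\sigma(\omega_i:i\le j)$ and $\E_j=\E[\,\cdot\mid\cF_j]$. The symbols are exponentially $\psi$-mixing: there is $\lambda\in(0,1)$ such that
\begin{equation}\label{eq:psi}
|\E_jg-\E g|\le C\lambda^k\,\E|g|\qquad\text{if $k\ge1$ and $g$ is $\sigma(\omega_i:i\ge j+k)$-measurable.}
\end{equation}
Indeed, let $L$ be the transfer operator of $\bar F$ and let $D$ be a cylinder of length $l$. By bounded distortion, $L^l\one_D$ has Lipschitz norm at most $C\bar\mu_Y(D)$ for the metric $\theta^s$. The spectral gap of $L$ \cite{AD01} gives $|L^{l+k-1}\one_D-\bar\mu_Y(D)|\le C\lambda^k\bar\mu_Y(D)$ uniformly in $D$, and \eqref{eq:psi} follows on letting $l\to\infty$.

To model $\mu$, let $\PP^*$ be the probability under which the sequence has law $\bar\phi^{-1}\phi_0\,d\PP$ and an additional variable $\ell$ is conditionally uniform on $\{0,\dots,\phi_0-1\}$. Concatenate $\mathbf e_0,\mathbf e_1,\dots$ and delete the first $\ell$ letters. The resulting sequence has the same law under $\PP^*$ as $(v\circ T^i)_{i\ge0}$ has under $\mu$, and we identify the two. By \eqref{eq:psi},
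\begin{equation}\label{eq:star}
\E^*g\le C\,\E g\qquad\text{if $g\ge0$ is a function of $(\omega_j)_{j\ge1}$, or of $(\omega_j)_{j\le-1}$.}
\end{equation}

\subsection{Approximation by martingales}

Fix a truncation level $t\in[1,\infty]$ and set
\[
\rho_j=\phi_j\wedge t,\qquad \zeta_j=\sum_{i\ge0}\theta^i\rho_{j-i}.
\]

\begin{lemma}\label{lem:mart}
Let $G_j=V_j\one_{\{\phi_j\le t\}}$, or let $t<\infty$ and $G_j=t^{-1}\bbV_j\one_{\{\phi_j\le t\}}$. There is a stationary sequence $(m_j,\chi_j)$ such that
\[
G_j-\E G_j=m_j+\chi_{j-1}-\chi_j,\qquad |m_j|+|\chi_j|\le C\zeta_j,
\]
and the $m_j$ are martingale differences for $(\cF_j)$ under $\PP$. If $t<\infty$ or $\phi\in L^2$, then $(m_j)_{j\ge1}$ are also martingale differences under $\PP^*$.
\end{lemma}

\begin{proof}
Let $h\ge0$. If $s(y,y')>2h$, then $s(F^hy,F^hy')>h$, and $d(F^hy,F^hy')\le2K\theta^h$ by \eqref{eq:contr}. So each letter of $\mathbf e_h$ varies by at most $(2K+1)\theta^h$ on a cylinder of length $2h+1$. Choosing a point in each cylinder and using stationarity, we obtain functions $G_j^h$ of $(\omega_{j-h},\dots,\omega_{j+h})$ such that
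\[
|G_j|\le\rho_j,\qquad |G_j-G_j^h|\le C\theta^h\rho_j .
\]
Write $U_j=G_j-\E G_j$. If $i\le j$, then $G_i^{j-i}$ and $\rho_i$ are $\cF_j$-measurable, so
\[
|U_i-\E_jU_i|\le C\theta^{j-i}\rho_i .
\]
If $i=j+k$ with $k\ge1$, take $h=[k/2]$. Applying \eqref{eq:psi} to $G_i^h$ and to $\phi_i$ gives
\[
|\E_jU_i|\le|\E_jG_i^h-\E G_i^h|+C\theta^h(\E_j\phi_i+\bar\phi)\le C(\lambda^{k-h}+\theta^h).
\]
Since $\zeta_j\ge1$, it follows that
\[
\chi_j=\sum_{i>j}\E_jU_i-\sum_{i\le j}(U_i-\E_jU_i)
\]
converges almost surely and in $L^1$, with $|\chi_j|\le C\zeta_j$. Then
\[
m_j=U_j+\chi_j-\chi_{j-1}=\sum_{i\in\Z}(\E_jU_i-\E_{j-1}U_i)
\]
is a martingale difference, and $|m_j|\le C\zeta_j$ because $\theta\zeta_{j-1}\le\zeta_j$. For the last assertion, note that the density $\phi_0/\bar\phi$ is $\cF_0$-measurable and that $\phi_0\zeta_j$ is integrable.
\end{proof}

\section{Abstract variation estimates}\label{sec:var}

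Fix $p\in(2,3)$. Let $x=(x_j)$ be a sequence in $\R^e$ indexed by a finite interval of integers. For a subinterval $I$ put
\[
x^{(k)}(I)=\sum_{j_1<\dots<j_k\text{ in }I}x_{j_1}\otimes\dots\otimes x_{j_k},\qquad \gauge xI=|x^{(1)}(I)|+|x^{(2)}(I)|^{1/2},
\]
with $x^{(0)}=1$. Define
\[
\cN(x)=\max\Big(\sum_I\gauge xI^p\Big)^{1/p},\qquad Q(x)=\Big(\sum_j|x_j|^2\Big)^{1/2},
\]
where the maximum is over all families of disjoint subintervals. If $J$ immediately follows $I$, we have Chen's relation
\begin{equation}\label{eq:chen}
x^{(k)}(I\cup J)=\sum_{l=0}^kx^{(l)}(I)\otimes x^{(k-l)}(J).
\end{equation}
In particular $\gauge x{I\cup J}\le2(\gauge xI+\gauge xJ)$.

\begin{lemma}[Chevyrev--Friz]\label{lem:bdg}
For each $r\ge1$ there is $C=C(p,r,e)$ such that $\E\,\cN(m)^r\le C\,\E\,Q(m)^r$ for every finite sequence $m$ of martingale differences in $\R^e$.
\end{lemma}

This is \cite[Theorem~4.7]{CF19}; see also \cite{KZ19}. In \cite{CF19} it is stated with the antisymmetric part of $m^{(2)}(I)$. The symmetric part equals $\frac12(m^{(1)}(I)^{\otimes2}-\sum_Im_j^{\otimes2})$, so it is controlled by the first level and by $Q(m)$.

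The next three lemmas are deterministic.

\begin{lemma}\label{lem:pert}
\begin{enumerate}[label=(\roman*)]
\item If $u_j=m_j+\chi_{j-1}-\chi_j$ for $1\le j\le n$, then $\cN(u)\le C(\cN(m)+Q(m)+Q(\chi))$, where $\chi=(\chi_0,\dots,\chi_n)$.
\item If $x_j=u_j+c_j$, then $\cN(x)\le C(\cN(u)+\sum_j|c_j|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $I=(l,l']$. Write $u_i\otimes u_j-m_i\otimes m_j=(u_i-m_i)\otimes u_j+m_i\otimes(u_j-m_j)$ and telescope. This gives
\begin{equation}\label{eq:cob}
\begin{split}
u^{(1)}(I)&=m^{(1)}(I)+\chi_l-\chi_{l'},\\
u^{(2)}(I)&=m^{(2)}(I)+\chi_l\otimes u^{(1)}(I)-m^{(1)}(I)\otimes\chi_{l'}+\sum_{j\in I}(m_j\otimes\chi_j-\chi_{j-1}\otimes u_j).
\end{split}
\end{equation}
Hence $\gauge uI\le C(\gauge mI+q_I)$, where $q_I^2=\sum_{j\in I}(|m_j|^2+|\chi_{j-1}|^2+|\chi_j|^2)$. Now sum over disjoint intervals, using $\sum q_I^p\le(\sum q_I^2)^{p/2}$.

(ii) With $c_I=\sum_{j\in I}|c_j|$ we have
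\begin{equation}\label{eq:drift}
|x^{(1)}(I)-u^{(1)}(I)|\le c_I,\qquad |x^{(2)}(I)-u^{(2)}(I)|\le2c_I\max_{J\subset I}|u^{(1)}(J)|+c_I^2,
\end{equation}
where $J$ runs over subintervals. So $\gauge xI\le C(\max_{J\subset I}\gauge uJ+c_I)$, and we sum as before.
\end{proof}

\begin{lemma}\label{lem:block}
Suppose that $|x_j|\le1$ for all $j$. Cut the index set into consecutive blocks $J_0,\dots,J_\nu$ of lengths $L_0,\dots,L_\nu$, and let $X=(x^{(1)}(J_i))_{0<i<\nu}$. Then $\cN(x)\le C(\cN(X)+Q(L))$.
\end{lemma}

\begin{proof}
Take a family of disjoint intervals. Split each of them into its part in the first block that it meets, its part in the last, and the blocks strictly in between. By \eqref{eq:chen} it is enough to bound the sum of $\gauge xI^p$ over the resulting pieces $I$.

An end piece has $\gauge xI\le2|I|$, so the end pieces inside $J_i$ contribute at most $(2L_i)^p$. A middle piece has the form $I=\bigcup_{i\in I'}J_i$ with $I'\subset(0,\nu)$. It satisfies $x^{(1)}(I)=X^{(1)}(I')$ and $|x^{(2)}(I)-X^{(2)}(I')|\le\sum_{I'}L_i^2$. Thus $\gauge xI\le\gauge X{I'}+(\sum_{I'}L_i^2)^{1/2}$. The intervals $I'$ are disjoint and $p>2$, so the result follows.
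\end{proof}

The last lemma is a discrete form of Lyons' extension theorem \cite{Lyo98}.

\begin{lemma}\label{lem:ext}
For each $k\ge1$ there is $C=C(p,k)$ such that $\sum_I|x^{(k)}(I)|^{p/k}\le C\,\cN(x)^p$ for every family of disjoint intervals.
\end{lemma}

\begin{proof}
The function $\Lambda(I)=\cN(x|_I)^p$ is superadditive, so it suffices to show that $|x^{(k)}(I)|\le C_k\Lambda(I)^{k/p}$. For $k=1,2$ this holds with $C_k=1$. Let $k\ge3$, assume the bound at all lower levels, and argue by induction on $|I|$. The empty interval is trivial.

Let $I_-$ be the longest proper initial segment of $I$, possibly empty, with $\Lambda(I_-)\le\Lambda(I)/2$. Write $I=I_-\cup\{j\}\cup I_+$. Maximality and superadditivity give $\Lambda(I_+)\le\Lambda(I)/2$. By \eqref{eq:chen}, the difference $x^{(k)}(I)-x^{(k)}(I_-)-x^{(k)}(I_+)$ is a sum of products of terms of lower level. Therefore
\[
|x^{(k)}(I)|\le(2^{1-k/p}C_k+C')\Lambda(I)^{k/p},
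\]
where $C'$ depends only on $C_1,\dots,C_{k-1}$. Since $k>p$, we may take $C_k=C'/(1-2^{1-k/p})$.
\end{proof}

\section{Moment bounds}\label{sec:mom}

By continuity, equality holds in the definition of $A_n$. Thus
\begin{equation}\label{eq:An}
n\,\E(\phi_0\wedge A_n)^2=A_n^2,\qquad n\,\PP(\phi_0>A_n)\le1 .
\end{equation}

\subsection{Upper bounds}

In this subsection the truncation level is $t=n$.

\begin{lemma}\label{lem:sq}
Let $r\ge1$ and $\zeta=(\zeta_0,\dots,\zeta_n)$. Then $\E^*Q(\zeta)^r\le CB_r(n)^r$ and $n\,\E[\phi_0;\phi_0>n]\le CB_r(n)$.
\end{lemma}

\begin{proof}
Write $B=B_r(n)$ and $R=(\sum_{j=1}^n\rho_j^2)^{1/2}$. Since $\zeta_j=\theta^j\zeta_0+\sum_{0\le i<j}\theta^i\rho_{j-i}$, the triangle inequality in $\ell^2$ gives $Q(\zeta)\le(\zeta_0+R)/(1-\theta)$.

We first treat $\zeta_0$. As $\rho_0\le n$,
\[
\E[\phi_0\rho_0^r]\le\bar\phi A_n^r+n\,\E[\phi_0\rho_0^{r-1};\phi_0>A_n]\le CB^r .
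\]
So $\E^*\rho_0^r\le CB^r$. By \eqref{eq:star}, $\E^*\rho_{-i}^r\le C\E\rho_0^r\le CB^r$ for $i\ge1$. Minkowski's inequality now gives $\E^*\zeta_0^r\le CB^r$.

Next we treat $R$. By \eqref{eq:star} it is enough to bound $\E R^r$. Note that $n\E[\rho_0^r;\phi_0>A_n]\le B^r$. If $r\le2$, then
\[
R^r\le\Big(\sum_{j=1}^n(\phi_j\wedge A_n)^2\Big)^{r/2}+\sum_{j=1}^n\rho_j^r\one_{\{\phi_j>A_n\}},
\]
and Jensen's inequality with \eqref{eq:An} gives $\E R^r\le2B^r$. If $r>2$, apply the Burkholder--Rosenthal inequality \cite[Theorem~21.1]{Bur73} to $\sum\pm\rho_j$, where the signs are independent and fair. Since $\E_{j-1}\rho_j^2\le C\E\rho_0^2$ by \eqref{eq:psi}, we get
\[
\E R^r\le\E\Big|\sum_{j=1}^n\pm\rho_j\Big|^r\le C\big((n\E\rho_0^2)^{r/2}+n\E\rho_0^r\big).
\]
By \eqref{eq:An}, $n\E\rho_0^r\le A_n^r+B^r$. By \eqref{eq:An} and H\"older's inequality,
\[
n\E\rho_0^2\le A_n^2+\big(n\E[\rho_0^r;\phi_0>A_n]\big)^{2/r}\big(n\PP(\phi_0>A_n)\big)^{1-2/r}\le2B^2 .
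\]
This proves the first estimate.

Finally let $\delta=\E[\phi_0;\phi_0>n]\le\bar\phi$. If $A_n>n$, then $n\delta\le\bar\phi A_n$. Otherwise $(n\delta)^r\le\bar\phi^{r-1}n^r\delta\le\bar\phi^{r-1}B^r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Variation norms decrease as $p$ increases, so we may assume that $p<3$. Let $v\colon M\to\R^e$ have mean zero and $\hn v\le1$, and put $x=(v\circ T^i)_{0\le i<n}$. We claim that
\begin{equation}\label{eq:key}
|\cN(x)|_r\le CB_r(n).
\end{equation}
The theorem follows from \eqref{eq:key} by Lemma~\ref{lem:ext} and homogeneity, because $\bbS_\bv$ is a coordinate of $x^{(k)}$ when $v=(v_1,\dots,v_k)$.

We work under $\PP^*$. The excursions cut $[0,n)$ into blocks $J_0,\dots,J_\nu$, with $\nu<n$ and $|J_i|\le\rho_i\le\zeta_i$. For $0<i<\nu$ the block $J_i$ is a complete excursion, so $\phi_i\le n$ and
\[
x^{(1)}(J_i)=G_i,\qquad\text{where } G_i=V_i\one_{\{\phi_i\le n\}}.
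\]
Thus the sequence $X$ of Lemma~\ref{lem:block} is an initial segment of $G=(G_1,\dots,G_n)$, and $\cN(x)\le C(\cN(G)+Q(\zeta))$.

Since $\E V_0=0$, we have $|\E G_0|\le\E[\phi_0;\phi_0>n]$. Let $m=(m_1,\dots,m_n)$ be given by Lemma~\ref{lem:mart}. By both parts of Lemma~\ref{lem:pert},
\[
\cN(x)\le C\big(\cN(m)+Q(\zeta)+n\,\E[\phi_0;\phi_0>n]\big).
\]
Lemma~\ref{lem:bdg}, applied under $\PP^*$, gives $\E^*\cN(m)^r\le C\,\E^*Q(\zeta)^r$. Now \eqref{eq:key} follows from Lemma~\ref{lem:sq}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rates}]
If $A\ge A_n$, then $n\E[\phi_0^r;A_n<\phi_0\le A]\le A^r$ by \eqref{eq:An}. Hence
\begin{equation}\label{eq:mono}
B_r(n)\le2A+D^{1/r},\qquad D=n\,\E[\phi_0(\phi_0\wedge n)^{r-1};\phi_0>A].
\end{equation}
In (a), take $A=Cn^{1/2}$ and use $\phi(\phi\wedge n)^{2\beta-3}\le\phi^\beta n^{\beta-2}$.

In (b), take $A=Cn^{1/2}$, $C(n\log n)^{1/2}$ or $Cn^{1/\beta}$ according as $\beta>2$, $\beta=2$ or $\beta<2$. For a suitable $C$ and all large $n$ we have $A_n\le A\le n$ and $n\le A^\beta$. Integrating by parts,
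\[
D\le C\Big(nA^{r-\beta}+n\int_A^nu^{r-1-\beta}\,du+n^{r+1-\beta}\Big).
\]
This is $O(A^r)$ if $r<\beta$, $O(n\log n)$ if $r=\beta$, and $O(n^{r+1-\beta})$ if $r>\beta$. Comparing with $A^r$ gives the stated rates.
\end{proof}

\subsection{Lower bounds}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $F$ be the two-sided Bernoulli shift with symbols $(\phi_j,\epsilon_j^1,\dots,\epsilon_j^k)$, where $\phi_j$ has the given distribution and the $\epsilon_j^h$ are independent fair signs. With the usual metric, $F$ is a two-sided Gibbs--Markov map. Let $T$ be the tower map with return time $\phi_0$, and let $v_h(y,\ell)=\epsilon_0^h$. These observables have mean zero and norm one.

Let $L_0,\dots,L_\nu$ be the lengths of the blocks into which the excursions cut $[0,n)$, and let $Q=Q(L)$. The signs are independent of these lengths. We assume that $n\ge k$.

\smallskip
\emph{Step 1: $\E^*|\bbS_\bv(n)|^{r/k}\ge c\,\E^*Q^r$.} For a tuple $(i_1,\dots,i_k)$ let $k_i$ be the number of entries equal to $i$. Then
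\[
\bbS_\bv(n)=\sum_{i_1\le\dots\le i_k}\epsilon^1_{i_1}\cdots\epsilon^k_{i_k}\prod_i\binom{L_i}{k_i}.
\]
Given the lengths, the monomials are orthonormal. So the conditional second moment is $P=\sum_{i_1\le\dots\le i_k}\prod_i\binom{L_i}{k_i}^2$, and $P\ge1$.

Expand $Q^{2k}=\sum L_{i_1}^2\cdots L_{i_k}^2$ as a sum over all tuples. Since $\binom Ll\ge(L/k)^l$ for $l\le L\wedge k$, the tuples with $k_i\le L_i$ for every $i$ contribute at most $k!\,k^{2k}P$. Any other tuple repeats an index $i$ with $L_i<k$, and these tuples contribute at most $\frac12k^4Q^{2k-2}$. Hence $P\ge cQ^{2k}$ if $Q^2\ge k^4$. If $Q^2<k^4$, the same bound follows from $P\ge1$.

By Bonami's inequality \cite{Bon70}, the $L^4$ norm of a polynomial of degree $k$ in independent signs is at most $3^{k/2}$ times its $L^2$ norm. By the Paley--Zygmund inequality, $|\bbS_\bv(n)|^2\ge P/2$ with conditional probability at least $9^{-k}/4$. This proves Step~1.

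\smallskip
\emph{Step 2: $\E^*Q^r\ge cB_r(n)^r$ for large $n$.} Under $\PP^*$ the variables $\phi_0,\phi_1,\dots$ are independent, and $\phi_j$ has the given distribution for $j\ge1$. Let $N=[n/(4\bar\phi)]$. By the law of large numbers, $\phi_0+\dots+\phi_N\le n/2$ with probability tending to one.

On this event $Q^2\ge Z$, where $Z=\sum_{j=1}^N(\phi_j\wedge A_n)^2$. By \eqref{eq:An}, $\E^*Z=NA_n^2/n\ge cA_n^2$, and the variance of $Z$ is at most $A_n^2\,\E^*Z$. The Paley--Zygmund inequality gives $\PP^*(Z\ge cA_n^2)\ge c$. Hence
\begin{equation}\label{eq:l1}
\E^*Q^r\ge cA_n^r .
\end{equation}

For $1\le j\le N$, let $E_j$ be the event that $\phi_0+\dots+\phi_{j-1}\le n/2$ and $\phi_1,\dots,\phi_{j-1}\le A_n$. It is independent of $\phi_j$. By \eqref{eq:An}, its probability is at least $1-o(1)-N/n\ge1/2$. The events $E_j\cap\{\phi_j>A_n\}$ are disjoint, and on the $j$th of them $Q\ge L_j\ge(\phi_j\wedge n)/2$. Hence
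\begin{equation}\label{eq:l2}
\E^*Q^r\ge cn\,\E[(\phi_0\wedge n)^r;\phi_0>A_n]\ge\tfrac c2\, n\,\E[\phi_0(\phi_0\wedge n)^{r-1};A_n<\phi_0\le2n].
\end{equation}
Finally, $\PP^*(L_0=n)\ge\E[\phi_0;\phi_0>2n]/(2\bar\phi)$, so
\begin{equation}\label{eq:l3}
\E^*Q^r\ge cn\,\E[\phi_0\,n^{r-1};\phi_0>2n].
\end{equation}
Adding \eqref{eq:l1}, \eqref{eq:l2} and \eqref{eq:l3} completes the proof.
\end{proof}

\section{Deterministic homogenisation}\label{sec:hom}

In this section we are in one of the regimes of Definition~\ref{def:regimes}, so \eqref{eq:lind} holds. We write $\kappa=\kappa_n$, and $x^{(k)}[u]=x^{(k)}(\{1,\dots,[u]\})$.

\subsection{The iterated weak invariance principle}

We use the martingale invariance principle \cite[Theorem~7.1.4]{EK86}, together with the convergence of stochastic integrals \cite[Theorem~2.2]{KP91}, in the following form.

\begin{lemma}\label{lem:fclt}
For each $n$ let $D_n=(D_{n,i})_{1\le i\le N_n}$ be martingale differences in $\R^e$. Suppose that $\E\max_i|D_{n,i}|\to0$, and that $\sum_{i\le sN_n}D_{n,i}^{\otimes2}\to s\Sigma'$ in probability for each $s\in[0,1]$, where $\Sigma'$ is a constant matrix. Then $(D_n^{(1)}[sN_n],D_n^{(2)}[sN_n])$ converges in law to $(W'(s),\int_0^sW'\otimes dW')$, where $W'$ is a Brownian motion with covariance $\Sigma'$.
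\end{lemma}

Fix $v\in\cH_0^e$ with $\hn v\le1$, and use the notation of Section~\ref{sec:exc}. Let $E$ and $\Sigma$ be the matrices $\cE(v^i,v^j)$ and $\Sigma(v^i,v^j)$. Note that $O_P$ and $o_P$ estimates pass from $\PP$ to $\PP^*$ by absolute continuity.

\begin{lemma}\label{lem:induced}
Under $\PP^*$, the process
\[
\Big(\kappa^{-1}V^{(1)}[ns],\ \kappa^{-2}V^{(2)}[ns]+\kappa^{-2}\sum_{1\le j\le ns}\bbV_j\Big)
\]
converges in law to $(\widehat W(s),\int_0^s\widehat W\otimes d\widehat W+s\bar\phi E)$, where $\widehat W$ is a Brownian motion with covariance $\bar\phi\Sigma$.
\end{lemma}

\begin{proof}[Proof in the standard regime]
Apply Lemma~\ref{lem:mart} with $t=\infty$. Then $V_j=m_j+\chi_{j-1}-\chi_j$, and all terms are in $L^2(\PP)$. Let $\Gamma=\E[m_1\otimes\chi_1-\chi_0\otimes V_1]$. By \eqref{eq:cob}, $\E V^{(2)}[N]=N\Gamma+O(N^{1/2})$. The iterated sum of $v$ over $N$ complete excursions is $V^{(2)}[N]+\sum_{j\le N}\bbV_j$. So the limit defining $\cE$ exists, $\cE$ is a bounded bilinear form, and $\bar\phi E=\Gamma+\E\bbV_0$. Expanding the tensor square of the Birkhoff sum over these excursions gives
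\[
\E m_1^{\otimes2}=\lim_{N\to\infty}N^{-1}\E\big(V^{(1)}[N]^{\otimes2}\big)=\bar\phi\Sigma .
\]
Since $\phi\in L^2$, it follows from \eqref{eq:star} that
\[
\E^*\max_{0\le j\le n}\zeta_j\le\E^*\zeta_0+C\,\E\max_{1\le j\le n}\phi_j=o(n^{1/2}).
\]
Together with the ergodic theorem, this shows that Lemma~\ref{lem:fclt} applies to $n^{-1/2}m_j$ under $\PP^*$. It also shows that the boundary terms in \eqref{eq:cob} are negligible. By the ergodic theorem again, the last sum in \eqref{eq:cob} and the sum of the $\bbV_j$ together contribute $s(\Gamma+\E\bbV_0)$, uniformly in $s$.
\end{proof}

\begin{proof}[Proof in the critical regime]
By \eqref{eq:lind} and a diagonal argument, there is a truncation level $t=t_n\to\infty$ such that $t/\kappa\to0$ and $nt^{-1}\E[\phi_0;\phi_0>t]\to0$. Put $c_n=\E[V_0;\phi_0\le t]$ and $U_j=V_j\one_{\{\phi_j\le t\}}-c_n$. Then $|U_j|\le C\rho_j$ and
\begin{equation}\label{eq:trunc}
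n\,\PP(\phi_0>t)\to0,\qquad n|c_n|=o(\kappa),\qquad n\,\E\zeta_0^2\le Cn\,\E\rho_0^2=O(\kappa^2).
\end{equation}
In particular $\phi_1,\dots,\phi_n\le t$ with probability tending to one. All error estimates below are uniform in $s\in[0,1]$.

\smallskip
\emph{Step 1: a law of large numbers.} Apply Lemma~\ref{lem:mart} to $t^{-1}\bbV_j\one_{\{\phi_j\le t\}}$. By Doob's inequality and \eqref{eq:trunc},
\[
\max_{N\le n}\Big|\sum_{j=1}^N\big(\bbV_j\one_{\{\phi_j\le t\}}-\E[\bbV_0;\phi_0\le t]\big)\Big|=O_P(t\kappa+t^2)=o_P(\kappa^2).
\]
Also $n\kappa^{-2}\E[|\bbV_0|;t<\phi_0\le\kappa]\le n\PP(\phi_0>t)\to0$. So \eqref{eq:E} gives
\begin{equation}\label{eq:lln}
\kappa^{-2}\sum_{1\le j\le ns}\bbV_j=s\bar\phi E+o_P(1).
\end{equation}
If $\phi_j\le t$, then $U_j^{\otimes2}=\bbV_j+\bbV_j^{\mathsf T}+O(\phi_j)$. Since $\sum_{j=1}^n\phi_j=O_P(n)=o_P(\kappa^2)$, we deduce that
\begin{equation}\label{eq:qv}
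\kappa^{-2}\sum_{1\le j\le ns}U_j^{\otimes2}=s\bar\phi\Sigma+o_P(1).
\end{equation}

\emph{Step 2: blocks.} Write $U_j=m_j+\chi_{j-1}-\chi_j$ as in Lemma~\ref{lem:mart}. The coboundary may be as large as $U_j$, and we group terms to make it negligible. Choose integers $q=q_n\to\infty$ so slowly that $qt/\kappa$, $qn/\kappa^2$ and $q/n$ all tend to zero. For $1\le i\le n/q$, let $\tilde U_i$ and $\tilde m_i$ be the sums of $U_j$ and $m_j$ over $(i-1)q<j\le iq$. Let $\tilde\chi_i=\chi_{iq}$. Then $\tilde U_i=\tilde m_i+\tilde\chi_{i-1}-\tilde\chi_i$. By orthogonality of the $m_j$ and by \eqref{eq:trunc},
\begin{equation}\label{eq:blocks}
\E Q(\tilde m)^2=O(\kappa^2),\qquad \E Q(\tilde\chi)^2=O(\kappa^2/q),\qquad |\tilde m_i|\le Cqt=o(\kappa).
\end{equation}
By \eqref{eq:psi}, $\E[\phi_i\phi_j]\le C$ for $i\ne j$. Therefore
\begin{equation}\label{eq:near}
\sum_{1\le i<j\le n,\ j-i<q}|U_i||U_j|=O_P(qn)=o_P(\kappa^2).
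\end{equation}
Now use \eqref{eq:blocks} with the Cauchy--Schwarz inequality, and then \eqref{eq:near}. The terms of an incomplete final block have total size $O(qt)$, so
\[
\sum_{i\le ns/q}\tilde m_i^{\otimes2}=\sum_{i\le ns/q}\tilde U_i^{\otimes2}+o_P(\kappa^2)=\sum_{1\le j\le ns}U_j^{\otimes2}+o_P(\kappa^2).
\]
In view of \eqref{eq:qv}, Lemma~\ref{lem:fclt} applies to $\kappa^{-1}\tilde m_i$ under $\PP^*$, with covariance $\bar\phi\Sigma$.

\smallskip
\emph{Step 3: removing the approximations.} Each of the following replacements changes the first level by $o_P(\kappa)$ and the second level by $o_P(\kappa^2)$. At each stage we use that the first level is $O_P(\kappa)$.
\begin{itemize}
\item Replace $\tilde m^{(k)}[ns/q]$ by $\tilde U^{(k)}[ns/q]$, using \eqref{eq:cob}, \eqref{eq:blocks} and the Cauchy--Schwarz inequality.
\item Replace this by $U^{(k)}[ns]$. Pairs in a common block are controlled by \eqref{eq:near}, and the incomplete final block by \eqref{eq:chen} and $qt=o(\kappa)$.
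\item Replace this by $V^{(k)}[ns]$, using \eqref{eq:drift} and \eqref{eq:trunc}.
\end{itemize}
Adding \eqref{eq:lln} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hom}(a)]
Let $\nu(l)\le l$ be the index of the excursion that contains time $l$, and put $\gamma_n(s)=n^{-1}\max\{\nu([ns])-1,0\}$. By the ergodic theorem, $\gamma_n(s)\to s/\bar\phi$ uniformly, almost surely.

The interval $[0,[ns])$ consists of the complete excursions $1,\dots,n\gamma_n(s)$ and at most two further pieces. These pieces have length at most $\max_{0\le j\le n}\phi_j$, which is $o_P(\kappa)$ by \eqref{eq:lind}. By \eqref{eq:chen}, $(W_n,\bbW_n)(s)$ therefore differs by $o_P(1)$, uniformly in $s$, from the process in Lemma~\ref{lem:induced} at time $\gamma_n(s)$. The result follows, with $W(s)=\widehat W(s/\bar\phi)$.
\end{proof}

\subsection{Convergence of the slow variable}

We first check that
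\begin{equation}\label{eq:B1}
B_1(n)=O(\kappa_n).
\end{equation}
Let $A=K'\kappa$ with $K'\ge1$. By \eqref{eq:lind}, $nA^{-2}\E(\phi_0\wedge A)^2\le C/K'^2+n\PP(\phi_0>\kappa)$, which is at most $1$ when $K'$ and $n$ are large. So $A\ge A_n$, and \eqref{eq:B1} follows from \eqref{eq:mono} and \eqref{eq:lind}.

As in \cite{KM17,CFKMZ22}, we view \eqref{eq:fs} as an equation driven by a rough path in a Banach space. We take this space to be $\ell^1$, with tensor square $\ell^1(\mathbb N^2)$. We need the following result from \cite{FZ18} and \cite[Section~3]{CFKMZ22}.

\begin{lemma}\label{lem:rde}
Let $2<p<\gamma<3$ and $H\in C_b^\gamma(\R^d,L(\ell^1,\R^d))$. For each c\`adl\`ag rough path $\mathbf Z=(Z,Z^{(2)})$ of finite $p$-variation, the equation $dX=H(X^-)\,d\mathbf Z$, $X(0)=\xi$, has a unique solution. On bounded sets of rough paths, the solution is Lipschitz in the supremum norm with respect to the distance
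\[
\|Z-\tilde Z\|_{p\text{-}\mathrm{var}}+\|Z^{(2)}-\tilde Z^{(2)}\|_{p/2\text{-}\mathrm{var}}.
\]
If $Z$ is a step function with jumps $z_k$, and $Z^{(2)}$ consists of their iterated sums, then the solution is given by $x_{k+1}=x_k+H(x_k)z_k$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:hom}(b)]
The forms $\cE$ and $\Sigma$ are bounded, and $\Sigma$ is nonnegative by part (a). So the drift $\tilde a$ is bounded and Lipschitz, and the diffusion matrix has a bounded Lipschitz square root \cite[Theorem~5.2.3]{SV79}. The limiting diffusion $X$ is therefore unique in law.

\smallskip
\emph{Step 1: expansion in $x$.} Multiply $a$ and $b$ by a smooth cutoff equal to one on a large ball, and extend periodically in $x$. This does not change $X_n$ or $X$ until they leave the ball. The probability that $X$ leaves the ball tends to zero as the radius grows. So we may assume that $a$ and $b$ are periodic.

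Their Fourier coefficients at frequency $\mathbf k\in\Z^d$ have $\cH$-norm $O((1+|\mathbf k|)^{-2d-4})$. Enumerate the real trigonometric vector fields as $h_1,h_2,\dots$, normalised so that $\|h_i\|_{C^3}=1$. Then
\[
a(x,y)=\sum_ih_i(x)u_i(y),\qquad b(x,y)=\sum_ih_i(x)v_i(y),
\]
where $u_i\in\cH$, $v_i\in\cH_0$ and $\hn{u_i}+\hn{v_i}\le\delta_i$ for some $\delta_i>0$ with $\sum_i\delta_i^{1/2}<\infty$. Put
\[
H(x)z=\sum_iz^ih_i(x),\qquad z_k^i=n^{-1}u_i(y_k)+\kappa^{-1}v_i(y_k).
\]
Then $H\in C_b^\gamma$ for all $\gamma<3$, and \eqref{eq:fs} reads $x_{k+1}=x_k+H(x_k)z_k$. Let $\mathbf Z_n$ be the step rough path with jump $z_k$ at time $(k+1)/n$.

Apply \eqref{eq:key} with $r=1$, together with \eqref{eq:B1} and Lemma~\ref{lem:pert}(ii), to the sequence $(z^i_k/\delta_i,z^j_k/\delta_j)_{0\le k<n}$. For every $p\in(2,3)$ we obtain
\begin{equation}\label{eq:coord}
\int\|Z_n^i\|_{p\text{-}\mathrm{var}}\,d\mu\le C\delta_i,\qquad \int\|Z_n^{(2),ij}\|_{p/2\text{-}\mathrm{var}}^{1/2}\,d\mu\le C(\delta_i\delta_j)^{1/2},
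\end{equation}
uniformly in $n$, $i$ and $j$.

\smallskip
\emph{Step 2: reduction to finitely many modes.} Define $\mathbf Z_n^J$ and $X_n^J$ by discarding the coordinates $i>J$. The variation norm of an $\ell^1$-valued function is at most the sum of the variation norms of its coordinates, and the square root is subadditive. So \eqref{eq:coord} shows that the norms of $\mathbf Z_n$ and $\mathbf Z_n^J$ are tight, uniformly in $n$ and $J$. It also shows that the distance between them tends to zero in probability as $J\to\infty$, uniformly in $n$. By Lemma~\ref{lem:rde},
\begin{equation}\label{eq:approx}
\lim_{J\to\infty}\sup_n\mu\big(\sup\nolimits_{s}|X_n(s)-X_n^J(s)|>\epsilon\big)=0\qquad\text{for all }\epsilon>0 .
\end{equation}

\emph{Step 3: finitely many modes.} Fix $J$, and write $u=(u_i)_{i\le J}$ and $v=(v_i)_{i\le J}$. The paths $n^{-1}S_u([ns])$ have uniformly bounded total variation, and converge uniformly to $s\int u\,d\mu$ almost surely. After summation by parts, the terms of $\mathbf Z_n^J$ that involve these paths are expressed through Stieltjes integrals against them. Hence, by part (a), $\mathbf Z_n^J$ converges in law to
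\[
Z(s)=W(s)+s\int u\,d\mu,\qquad Z^{(2)}(s)=\int_0^sZ\otimes dZ+sE .
\]
Since \eqref{eq:coord} holds for every $p\in(2,3)$, interpolation upgrades this to convergence in the distance of Lemma~\ref{lem:rde}. (Pass to a subsequence and use a Skorokhod representation that includes the variation norms.) So $X_n^J$ converges in law to the solution $X^J$ of the rough equation driven by $(Z,Z^{(2)})$. By the consistency of rough and It\^o integration \cite[Chapters~5 and~9]{FH20},
\[
dX^J=\sum_{i\le J}h_i(X^J)\,dZ^i+\sum_{i,j\le J}\cE(v_i,v_j)\,Dh_j(X^J)h_i(X^J)\,ds .
\]
As $J\to\infty$, the drift and diffusion matrix of $X^J$ converge uniformly to those of $X$. Hence $X^J\to X$ in law \cite[Theorem~11.1.4]{SV79}. Together with \eqref{eq:approx}, this proves that $X_n\to X$ in law.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:examples}}

Both examples have the following structure. There is a set $M_0\subset M$ with normalised measure $\mu_0$, first return time $R$ and first return map $T_0$. The map $T_0$ is modelled by a Young tower over $Y$ whose return time $\tau$ has exponential tails, and $\phi=\sum_{i<\tau}R\circ T_0^i$. In particular,
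\begin{equation}\label{eq:kac}
\int_Y\sum_{i<\tau}g\circ T_0^i\,d\mu_Y=\bar\tau\int g\,d\mu_0,\qquad \bar\tau=\int\tau\,d\mu_Y .
\end{equation}
Moreover $\mu_Y(\phi>t)\sim ct^{-2}$ with $c>0$.

For the baker's map, take $M_0=Y=\{x_1>1/2\}$ and $\tau=1$. For the stadium, $M_0$ is the set of collisions with a semicircle whose previous collision was not with the same semicircle; see \cite{CZ05,BG06}. There $R$ satisfies a nondegenerate central limit theorem with scaling $(n\log n)^{1/2}$ \cite{BG06}, and this implies the asymptotics for $\phi$ by \cite[Lemma~4.1]{LMM25}.

By the tail asymptotics and \eqref{eq:kac},
\begin{equation}\label{eq:logs}
\int_{\{\phi\le t\}}\phi^2\,d\mu_Y\sim2c\log t,\qquad \bar\tau\int_{\{R\le t\}}R^2\,d\mu_0\le\int\phi(\phi\wedge t)\,d\mu_Y=O(\log t).
\end{equation}

\begin{lemma}\label{lem:geom}
Let $v,w$ be H\"older, and put $D=\bbS_{v,w}(R)-\bbS_{w,v}(R)$. In both examples:
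\begin{enumerate}[label=(\roman*)]
\item for each $\epsilon>0$ there is $g\in L^{5/2}(\mu_0)$ with $g\ge0$ and $|S_v(R)-I(v)R|\le\epsilon R+g$;
\item $\int_{\{R\le t\}}D\,d\mu_0=o(\log t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the baker's map, an excursion spends a bounded number of steps outside any fixed neighbourhood of the origin. So $S_v(R)=v(0,0)R+o(R)$ and $D=o(R^2)$ as $R\to\infty$. Both claims follow, using \eqref{eq:logs}.

In the stadium, an excursion consists of $R'\ge1$ collisions with one semicircle, followed by $N=R-R'$ collisions with the straight sides. If $R'>l$, then the first collision makes an angle $\psi=O(1/l)$ with the boundary, and lies within $O(1/l)$ of an end of the semicircle. The invariant density is proportional to $\sin\psi$. So $\mu_0(R'>l)=O(l^{-3})$, and $R'\in L^{5/2}$.

The remaining $N$ collisions alternate between the two sides, at an angle $O(1/N)$ from the normal. Their horizontal positions form an arithmetic progression that crosses the whole rectangle. Parametrise horizontal position by $u\in[0,1]$. Let $\bar v(u)$ be the average of $v$ over the period two orbit at $u$, so that $I(v)=\int_0^1\bar v$. Comparison with Riemann sums gives
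\begin{align*}
S_v(R)&=I(v)N+o(N)+O(R'),\\
D&=\pm N^2\iint_{u<u'}\big(\bar v(u)\bar w(u')-\bar w(u)\bar v(u')\big)\,du\,du'+o(N^2)+O(RR'),
\end{align*}
where the sign is the direction of the crossing. The first line proves (i).

Reflection in the vertical axis preserves $\mu_0$, $R$ and $N$, and reverses the direction of the crossing. So the main term of $D$ has integral zero over $\{R\le t\}$. The error terms contribute $o(\log t)$, by \eqref{eq:logs} and the Cauchy--Schwarz inequality. This proves (ii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
Condition \eqref{eq:lind} holds, so it remains to compute \eqref{eq:E} for mean zero H\"older $v,w$. Put
\[
\eta=\sum_{i<\tau}\big(|S_v(R)-I(v)R|+|S_w(R)-I(w)R|\big)\circ T_0^i .
\]
Splitting an excursion at its visits to $M_0$, we find that
\begin{align*}
\bbS_{v,w}(\phi)+\bbS_{w,v}(\phi)&=I(v)I(w)\phi^2+O(\phi\eta+\phi),\\
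\bbS_{v,w}(\phi)-\bbS_{w,v}(\phi)&=\sum_{i<\tau}D\circ T_0^i+O(\phi\eta).
\end{align*}
By Lemma~\ref{lem:geom}(i), for each $\epsilon>0$ there is $g\in L^{5/2}(\mu_0)$ with
\[
\eta\le\epsilon\phi+\tau\Big(\sum_{i<\tau}g^{5/2}\circ T_0^i\Big)^{2/5}.
\]
The last term is in $L^2(\mu_Y)$, by \eqref{eq:kac} and H\"older's inequality. Since $\epsilon$ is arbitrary, \eqref{eq:logs} gives $\int_{\{\phi\le t\}}\phi\eta\,d\mu_Y=o(\log t)$. Next, by \eqref{eq:kac} and $|D|\le CR^2$,
\[
\Big|\int_{\{\phi\le t\}}\sum_{i<\tau}D\circ T_0^i\,d\mu_Y-\bar\tau\int_{\{R\le t\}}D\,d\mu_0\Big|\le Ct\int_{\{\phi>t\}}\phi\,d\mu_Y=O(1).
\]
With Lemma~\ref{lem:geom}(ii), we conclude that
\[
\int_{\{\phi\le t\}}\bbS_{v,w}(\phi)\,d\mu_Y=c\,I(v)I(w)\log t+o(\log t).
\]
Since $\log\kappa_n\sim\frac12\log n$, this gives $\cE(v,w)=\frac12\sigma^2I(v)I(w)$ with $\sigma^2=c/\bar\phi$.

Set $h(x)=\sigma I(b(x,\cdot))$. The limit in Theorem~\ref{thm:hom}(b) has diffusion matrix $hh^{\mathsf T}$ and drift $\bar a+\frac12(Dh)h$. This is the It\^o form of \eqref{eq:strat}.
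\end{proof}

\end{document}
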